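# Weighted Bergman projections on finite type domains: a short proof by descent from large weights

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a short proof of the theorem of Charpentier, Dupain and Mounkaila on Sobolev and Lipschitz estimates for the Bergman projection with weight $(-\rho)^r$, on finite type domains that are convex or lie in $\mathbb C^2$. For large exponents, Hörmander's theorem gives off-diagonal decay of the kernel. Integration by parts then lowers the exponent. The proof uses no auxiliary Hartogs domain, no subelliptic estimate and no previously known off-diagonal kernel estimate. It works for every defining function and every real $r>-1$.

## 1. Introduction

Let $P_\omega$ be the orthogonal projection of $L^2(\Omega,\omega\,dV)$ onto its subspace $A^2(\omega)$ of holomorphic functions. Let $L^p_s(\delta_{\partial\Omega}^\beta)$ be the space of functions whose derivatives of order at most $s$ lie in $L^p(\delta_{\partial\Omega}^\beta dV)$, where $\delta_{\partial\Omega}$ is the distance to the boundary. Let $\Lambda_\alpha$ be the Lipschitz (Hölder) space of order $\alpha$.

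**Theorem.** *Let $\Omega\subset\mathbb C^n$ be a smoothly bounded pseudoconvex domain of finite type $M$. Assume that $\Omega$ is convex or that $n=2$. Let $\rho$ be any smooth defining function, let $r>-1$ be real, and put $\omega=(-\rho)^r$. Then:*

1. *$P_\omega$ is bounded on $L^p_s(\delta_{\partial\Omega}^\beta)$ for all integers $s\ge0$, all $1\le p<\infty$ and all $-1<\beta<p(r+1)-1$.*
2. *$P_\omega$ is bounded on $\Lambda_\alpha$ for every non-integer $\alpha>0$.*

### Previous results

The unweighted theory is developed in [NRSW, M1, MS]. Integer exponents were treated by Bonami and Grellier [BG] in $\mathbb C^2$, and by Chang and Li [CL] on decoupled domains.

The main theorem of Charpentier, Dupain and Mounkaila [CDM1, Theorem 1.1] is the statement above for rational $r\ge0$, special defining functions, $p>1$ and $\alpha<1/M$. Their proof realizes $\Omega$ as a slice of a domain $\{\rho(z)+\sum|w_i|^{2q_i}<0\}$. They establish pseudoconvexity and finite type for this domain, construct extremal bases on it, and compare its geometry with that of $\Omega$. They then apply off-diagonal estimates for its Bergman kernel and the kernel's derivatives. Those estimates rest on the subelliptic theory of the $\bar\partial$-Neumann problem.

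The later papers [CDM2, CD1, CD2] allow more general defining functions in parts of this range. Their $L^p$ and Lipschitz results keep $r$ rational and start from the theorem of [CDM1]. I know of no other proof of that theorem.

### What is new

The proof below stays on $\Omega$ and treats both classes of domains at once. It has three steps.

- For a weight with large exponent $m$, Hörmander's theorem makes the kernel decay like a high power of the normalized quasi-distance. So the projection is bounded for a short interval of weighted norms (§3).
- An integration by parts passes from $m+1$ to $m$ and widens that interval by $1/2$ on each side. Repeating it gives the full range for all large $m$ (§§4–5).
- The same integration by parts passes from $r+k$ to $r$ and gives the theorem (§6).

The unweighted theorem is reproved, not assumed. The extension to all real $r>-1$ and all defining functions answers, for Theorem 1.1 of [CDM1], the two questions raised in the remark in §1 of that paper.

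Several tools are borrowed. Lemma 1 is the Donnelly–Fefferman estimate [DoF], proved by the method of Berndtsson and Charpentier [BC]; compare [M3]. Obtaining kernel decay from exponential weights is Agmon's method, used for Bergman kernels in [Ch, Del, Z]. The integration by parts goes back to Bell [Be]. Iterating a comparison identity with a small gain appears in [CDM2].

## 2. The facts used

We write $|E|$ for volume and $\partial^\gamma$ for holomorphic derivatives. We write $L^\infty_c$ for the bounded functions with compact support in $\Omega$. Apart from textbook analysis, we use four classical facts.

**(F1) Hörmander's estimate** [H, Dem]. Let $\Omega'$ be bounded and pseudoconvex, and let $\varphi$ be smooth and strictly plurisubharmonic near $\overline{\Omega'}$. If $u$ is orthogonal to the holomorphic functions in $L^2(\Omega',e^{-\varphi})$, then
$$\int_{\Omega'}|u|^2e^{-\varphi}\le\int_{\Omega'}|\bar\partial u|^2_{i\partial\bar\partial\varphi}\,e^{-\varphi}.$$

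**(F2) The Diederich–Fornæss function** [DF]. There are a smooth defining function $-\delta$ and a number $\kappa>0$ such that $-\delta^\kappa$ is plurisubharmonic on $\Omega$. Equivalently, $\phi=-\log\delta$ satisfies
$$i\partial\bar\partial\phi\ge\kappa\, i\partial\phi\wedge\bar\partial\phi .$$

We normalize so that $0<\delta\le1$ on $\Omega$. Then $\delta\asymp\delta_{\partial\Omega}$, and the weight in the theorem is $\omega=\eta\delta^r$ with $\eta$ smooth and positive on $\overline\Omega$.

**(F3) Size of the Bergman kernel on the diagonal, and of the metric.** Let $K$ be the unweighted Bergman kernel and let $g=i\partial\bar\partial\log K(z,z)$. Each $z\in\Omega$ is the centre $F_z(0)$ of a set $Q_z=F_z(\mathbb D^n)\subset\Omega$, where $F_z$ is injective and holomorphic with constant Jacobian. Uniformly in $z$,
$$F_z^*g\asymp\text{the Euclidean metric on }\mathbb D^n,\qquad K(z,z)\asymp|Q_z|^{-1},\qquad|\partial\phi|_g\lesssim1 .$$

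**(F4) The quasi-distance.** There are a symmetric measurable function $D$ on $\Omega\times\Omega$ and a number $\nu>0$ such that
$$D(z,w)\lesssim D(z,\zeta)+D(\zeta,w),\qquad \delta(z)\le D(z,w),\qquad |z-w|^M\lesssim D(z,w),$$
$$D(z,w)\lesssim\delta(z)\ \text{ for }w\in Q_z,\qquad |\{w:D(z,w)\le t\}|\lesssim (t/\delta(z))^\nu\,|Q_z| .$$

*Sources for (F3) and (F4).* Catlin [Ca, §1] in $\mathbb C^2$, and McNeal [M1, §2] in the convex case, attach a polydisc $Q(z,t)$ to each $z$ near $\partial\Omega$ and each small $t$. It is taken in holomorphic coordinates with constant Jacobian, its radii lie between $ct$ and $Ct^{1/M}$, and $\delta$ varies by $O(t)$ on it. In the convex case one uses minimal bases; see [NPT].

These polydiscs are engulfing and doubling, and they define a quasi-distance $d(z,w)\asymp\inf\{t:w\in Q(z,t)\}$ [M2]. This is (F4), with
$$Q_z=Q(z,c\delta(z)),\qquad D(z,w)=\min\{1,\ \delta(z)+\delta(w)+d(z,w)\}.$$
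For $z$ away from the boundary, take $Q_z$ to be a small Euclidean polydisc and $D(z,\cdot)=1$.

Fact (F3) restates the usual formulas for $K(z,z)$ and $g$ in these coordinates. See [Ca, Theorems 1 and 2] for $\mathbb C^2$, and [M1, M3] or [NPZ, Theorems 12 and 13, Proposition 14] for convex domains. The formula for $g$ is usually stated at the centre $z$, and engulfing extends it to $Q_z$. These facts involve no weights and no off-diagonal values of a kernel, and their proofs do not need subelliptic estimates.

**Consequences.** By (F3), $\delta\asymp\delta(z)$ on $Q_z$. Put
$$\Theta(z,w)=\frac{D(z,w)}{\min\{\delta(z),\delta(w)\}}\ge1 .$$
On $Q_z$ we have $D(w,\cdot)\lesssim D(z,w)$, so the volume bound in (F4) gives the first inequality below. Summing over dyadic values of $D/\delta(z)$ gives the second:
$$|Q_z|\lesssim\Theta(z,w)^\nu|Q_w|,\qquad\int_\Omega\Theta(z,w)^{-\nu-1}dV(w)\lesssim|Q_z|.\tag{1}$$
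In particular, $|K(w,z)|\le K(w,w)^{1/2}K(z,z)^{1/2}\lesssim K(z,z)$ for $w\in Q_z$. Cauchy's estimate for $K(F_z(\cdot),z)$ now gives
$$|\partial\log K(z,z)|_g\lesssim1.\tag{2}$$

## 3. Large exponents

For real $m\ge0$, let $P_m$ and $K_m$ be the Bergman projection and kernel for the weight $\delta^m=e^{-m\phi}$. In this section, norms and inner products are those of $L^2(\delta^m)$. Put
$$g_m=g+m\,i\partial\phi\wedge\bar\partial\phi .$$

**Lemma 1.** *There is a constant $C_0$, independent of $m$, such that every locally Lipschitz $v\in L^2(\delta^m)$ satisfies*
$$\|v-P_mv\|\le C_0\,\big\||\bar\partial v|_{g_m}\big\|.$$

*Proof.* Let $\lambda=c\log K(z,z)$ and $H=i\partial\bar\partial(m\phi+2\lambda)$. By (F2), $H\ge\min(2c,\kappa)\,g_m$. By (2), we can fix $c>0$, independent of $m$, so small that $|\bar\partial\lambda|_H\le\frac12$.

Let $\Omega'\Subset\Omega$ be pseudoconvex. Let $u$ be $v$ minus its Bergman projection in $L^2(\Omega',e^{-m\phi-\lambda})$. Then $ue^\lambda$ is orthogonal to the holomorphic functions in $L^2(\Omega',e^{-m\phi-2\lambda})$. By (F1), with norms in $L^2(\Omega',\delta^m)$,
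$$\|u\|\le\big\||\bar\partial v+u\bar\partial\lambda|_H\big\|\le\big\||\bar\partial v|_H\big\|+\tfrac12\|u\|.$$
Exhaust $\Omega$ by such domains and take a weak limit. This gives $u$ on $\Omega$ with $v-u$ holomorphic and $\|u\|\le2\||\bar\partial v|_H\|$. Finally, $\|v-P_mv\|\le\|u\|$. ∎

**Lemma 2.** *Let $c_0=1/(16C_0)$. If $\psi$ is real, bounded and locally Lipschitz, with $|\bar\partial\psi|_{g_m}\le c_0$ a.e., then $\|e^\psi P_me^{-\psi}\|\le3/2$.*

*Proof.* Write $P=P_m$ and $R_t=e^{t\psi}Pe^{-t\psi}$ for $|t|\le1$. Since $|\bar\partial R_tf|_{g_m}\le c_0|R_tf|$, Lemma 1 gives $\|(1-P)R_t\|\le\frac1{16}\|R_t\|$. Since $R_t^*=R_{-t}$, the same bound holds for $R_t(1-P)$.

Both $R_t$ and $P$ are idempotent, so $\Delta_t=R_t-P$ satisfies
$$\Delta_t=R_t(1-P)+(1-P)R_t-\Delta_t^2 .$$
Thus $\|\Delta_t\|\le\frac18(1+\|\Delta_t\|)+\|\Delta_t\|^2$, which excludes $\|\Delta_t\|=\frac12$. As $\Delta_t$ is norm continuous in $t$ and $\Delta_0=0$, we get $\|\Delta_1\|<\frac12$. ∎

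**Proposition 3.** *For every $q>0$ there is $m_0\ge2$ such that, for all $m\ge m_0$,*
$$|K_m(z,w)|\,(\delta(z)\delta(w))^{m/2}\le C_m\,\Theta(z,w)^{-q}\,(|Q_z||Q_w|)^{-1/2}.$$

*Proof.* Let $e_z=\delta^{-m}\mathbf 1_{Q_z}/|Q_z|$. By the mean value property, $\langle h,e_z\rangle=h(z)$ for holomorphic $h$. Hence
$$K_m(\cdot,w)=P_me_w,\qquad K_m(z,w)=\langle P_me_w,e_z\rangle .$$
Fix $z,w$ and let $L$ be their distance in the metric $g_m$. Apply Lemma 2 to $\psi=c_0\min\{\operatorname{dist}_{g_m}(\cdot,w),L\}$. By (F3), $Q_z$ and $Q_w$ have $g_m$-diameter at most $C_m$. Therefore
$$|K_m(z,w)|\le\tfrac32\|e^\psi e_w\|\,\|e^{-\psi}e_z\|\le C_m\,e^{-c_0L}(\delta(z)\delta(w))^{-m/2}(|Q_z||Q_w|)^{-1/2}.$$

It remains to compare $L$ with $\Theta$. The constants $C,C'$ below do not depend on $m\ge2$.

Consider an arc from $\xi$ to $\xi'$ of $g_m$-length at most $\sqrt m$. By the definition of $g_m$, the function $\phi$ varies on it by at most an absolute constant. So $\delta\asymp\delta(\xi)$ along the arc, uniformly in $m$. The $g$-length of the arc is also at most $\sqrt m$. By (F3), after $O(\log m)$ rounds of bisection, each piece lies in $Q_\zeta$, where $\zeta$ is its initial point.

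Using the quasi-triangle inequality once for each round, we obtain $D(\xi,\xi')\le m^C\delta(\xi)$. Since $\delta(\xi)\le D(w,\xi)$, it follows that
$$D(w,\xi')\le m^{C'}D(w,\xi).$$

We can join $w$ to $z$ by at most $L/\sqrt m+2$ such arcs. Start from $D(w,w)\lesssim\delta(w)$ and apply the last inequality to each arc. Doing the same with $z$ and $w$ exchanged, we find
$$\Theta(z,w)\le C_m\exp\Big(C'\,\frac{\log m}{\sqrt m}\,L\Big).$$
Choose $m_0$ so that $qC'\log m\le c_0\sqrt m$ for all $m\ge m_0$. ∎

From now on, $q=2\nu+3$ and $m_0$ is the corresponding number. Constants may depend on all parameters, but not on the functions or points involved.

### A scale of norms

Put $d\mu=dV/\delta$. For $1\le p\le\infty$ and $x\in\mathbb R$, let
$$\|f\|_{p,x}=\|\delta^xf\|_{L^p(\mu)} .$$
These norms decrease as $x$ increases. The norm of $L^p(\delta^\beta)$ is $\|\cdot\|_{p,(\beta+1)/p}$. In particular, $L^2(\delta^m)$ corresponds to
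$$x_m=(m+1)/2 .$$

Call $S\ge0$ a *Schur kernel* if $\int S(z,w)\,d\mu(w)$ and $\int S(z,w)\,d\mu(z)$ are bounded. Such a kernel acts boundedly on every $L^p(\mu)$. Define
$$S_{m,x}(z,w)=\delta(z)^x|K_m(z,w)|\,\delta(w)^{m+1-x},\qquad I_m=\{x:S_{m,x}\text{ is a Schur kernel}\}.$$

If $x\in I_m$, then $\|P_mf\|_{p,x}\lesssim\|f\|_{p,x}$ for all $p$. Conversely, this estimate for $p=1,\infty$ and $f\in L_c^\infty$ implies $x\in I_m$, because the two Schur bounds are exactly these two operator norms.

The set $I_m$ is an interval, since $S_{m,x}$ is convex in $x$. It is symmetric about $x_m$, since $|K_m|$ is symmetric. We write $I_m^\circ$ for its interior.

For $a\in C^\infty(\overline\Omega)$, put
$$[a,P_m]f(z)=\int_\Omega(a(z)-a(w))K_m(z,w)f(w)\,\delta(w)^m\,dV(w).$$

**Lemma 4.** *Let $m\ge m_0$. Then $[x_m-1,x_m+1]\subset I_m$. For each compact $J\subset I_m^\circ$ there is $\varepsilon\in(0,1]$ such that*
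$$\|[a,P_m]f\|_{p,x}\lesssim\|f\|_{p,x+\varepsilon}\qquad(x\in J,\ 1\le p\le\infty).$$

*Proof.* We have $(\delta(z)/\delta(w))^{\pm1}\le\Theta$. By Proposition 3 and (1),
$$\Theta\,S_{m,x_m}(z,w)/\delta(w)\lesssim\Theta^{3/2+\nu/2-q}|Q_z|^{-1}\le\Theta^{-\nu-1}|Q_z|^{-1}.$$
By (1) again, the symmetric kernel $\Theta S_{m,x_m}$ is a Schur kernel. It dominates $S_{m,x}$ when $|x-x_m|\le1$, which proves the first claim.

Choose $\theta\in(0,1)$ so small that each $x\in J$ equals $(1-\theta)y+\theta x_m$ for some $y\in I_m$. Then
$$\Theta^\theta S_{m,x}=S_{m,y}^{1-\theta}(\Theta S_{m,x_m})^\theta\le S_{m,y}+\Theta S_{m,x_m}$$
is a Schur kernel. By (F4),
$$|a(z)-a(w)|\lesssim|z-w|^\theta\lesssim D(z,w)^{\theta/M}\le\Theta^\theta\delta(w)^{\theta/M}.$$
Take $\varepsilon=\theta/M$. ∎

## 4. Integration by parts

Fix a vector field $Z=\sum b_j\,\partial/\partial z_j$, smooth on $\overline\Omega$, with $Z\delta=1$ near $\partial\Omega$. For $t>-1$, define a first order operator with coefficients smooth on $\overline\Omega$ by
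$$T_tf=\frac{1-Z\delta}{\delta}\,f-\frac1{t+1}\sum_j\partial_j(b_jf).$$
If $h$ is holomorphic, then
$$f\bar h\,\delta^t-(T_tf)\,\bar h\,\delta^{t+1}=\frac1{t+1}\sum_j\partial_j\big(b_jf\bar h\,\delta^{t+1}\big).$$
Suppose both terms on the left are integrable. Integrate against $\chi(\delta/\tau)$, where $\chi$ is smooth, equal to $0$ on $[0,1]$ and equal to $1$ on $[2,\infty)$. The right side contributes $O\big(\int_{\delta<2\tau}|fh|\delta^t\big)$, which tends to $0$ with $\tau$. So
$$\int f\bar h\,\delta^t=\int (T_tf)\,\bar h\,\delta^{t+1}.\tag{3}$$

Now let $\omega=\eta\delta^r$, with $r>-1$ and $\eta$ smooth and positive on $\overline\Omega$. For an integer $k\ge0$, put
$$B_kf=T_{r+k-1}\cdots T_r(\eta f)=\sum_{|\gamma|\le k}a_\gamma\partial^\gamma f .$$
The coefficients $a_\gamma$ are smooth on $\overline\Omega$. Up to lower order terms, $B_k=c\eta Z^k$ with a constant $c\neq0$. Iterating (3) gives
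$$\int f\bar h\,\omega=\int(B_kf)\,\bar h\,\delta^{r+k},\tag{4}$$
provided $\delta^{|\gamma|}(\partial^\gamma f)\,\bar h\in L^1(\omega)$ for all $|\gamma|\le k$.

We need two elementary inequalities, valid for $1\le p\le\infty$. First, averaging over the balls $\{|\zeta-z|<\delta_{\partial\Omega}(z)/2\}$ is bounded in every norm $\|\cdot\|_{p,x}$. So Cauchy's estimates give
$$\|\partial^\gamma h\|_{p,x+|\gamma|}\lesssim\|h\|_{p,x}\qquad(h\text{ holomorphic}).\tag{5}$$
On a compact set, every derivative of $h$ is likewise bounded by a multiple of any $\|h\|_{p,x}$.

Second, let $Y=Z+\bar Z$. There is a compact set $E\subset\Omega$ for which Hardy's inequality holds:
$$\|f\|_{p,x}\lesssim\|Yf\|_{p,x+1}+\sup_E|f|\qquad(x>0,\ f\in C^1(\Omega)).\tag{6}$$
Indeed, the flow of $Y$ gives collar coordinates $(\xi,t)\in\partial\Omega\times(0,t_0]$ with $\delta=t$, $Y=2\partial_t$ and $d\mu\asymp d\xi\,dt/t$. Apply Young's convolution inequality for $dt/t$ to
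$$t^x|f(\xi,t)|\le t^x|f(\xi,t_0)|+\int_t^{t_0}(t/\tau)^x\,\tau^{x+1}|\partial_\tau f(\xi,\tau)|\,\frac{d\tau}\tau .$$

For fixed $p$ and $k\ge1$, write
$$N_x(u)=\sum_{|\gamma|\le k}\|\partial^\gamma u\|_{p,x}.$$

**Lemma 5.** *If $u$ is holomorphic and $x>0$, then $N_x(u)\lesssim\|B_ku\|_{p,x}+N_{x+1}(u)$.*

*Proof.* Let $h=\partial^\sigma u$ with $|\sigma|\le k$. Freeze the coefficients of $B_k$ at $z$, and consider the holomorphic function $U_z=\sum a_\gamma(z)\partial^\gamma u$. Then $B_kh(z)=(\partial^\sigma U_z)(z)$. On the ball of radius $\delta_{\partial\Omega}(z)/2$ about $z$,
$$|U_z|\lesssim|B_ku|+\delta\sum_{|\gamma|\le k}|\partial^\gamma u| .$$
Cauchy's estimate on this ball gives $\|B_kh\|_{p,x+k}\lesssim\|B_ku\|_{p,x}+N_{x+1}(u)$.

Since $\bar Z$ annihilates holomorphic functions, $Y^kh-(c\eta)^{-1}B_kh$ involves only derivatives of $u$ of order at most $2k-1$. By (5), its norm $\|\cdot\|_{p,x+k}$ is $\lesssim N_{x+1}(u)$. Now apply (6) $k$ times to $h$. The terms on $E$ are also $\lesssim N_{x+1}(u)$. ∎

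## 5. Descent

**Proposition 6.** *Let $\omega=\eta\delta^r$ be as in §4. Let $k\ge1$ be an integer with $m=r+k\ge m_0$, and assume that $x_r+k\in I_m^\circ$. Let $f\in L_c^\infty$ and $u=P_\omega f$. For $1\le p\le\infty$ and every positive $x\in I_m^\circ$, there is $\varepsilon>0$ such that*
$$N_x(u)\lesssim\|f\|_{p,x-k}+N_{x+\varepsilon}(u).\tag{7}$$
*If also $x\le x_r+k$, then*
$$N_x(u)\lesssim\|f\|_{p,x-k}+\|u\|_{p,x_r}.\tag{8}$$

*Proof.* By symmetry, $x_r=m+1-(x_r+k)$ lies in $I_m$. Hence
$$K_m(\cdot,z)=P_me_z\in A^2(\delta^r).$$
So the integral defining $P_mv(z)$ converges for $v\in L^2(\delta^{m+k})$ and is a continuous functional on that space.

We claim that $P_mh=h$ for every $h\in A^2(\delta^{m+k})$. For $t\ge m_0$, the functions $K_t(\cdot,w)$ span a dense subspace of $A^2(\delta^t)$. They lie in $A^2(\delta^{t-1})$, because $x_{t-1}=x_t-\frac12\in I_t$. Taking $t=m+1,\dots,m+k$ shows that $A^2(\delta^m)$ is dense in $A^2(\delta^{m+k})$, and the claim follows.

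Since $u\in A^2(\delta^r)$ and $m+k=r+2k$, inequality (5) shows that the claim applies to $\partial^\gamma u$ for $|\gamma|\le k$. Therefore
$$B_ku-P_m(B_ku)=\sum_\gamma[a_\gamma,P_m]\,\partial^\gamma u .$$

Next apply (4) to $u$ and $h=K_m(\cdot,z)$. This is allowed by (5) and the Cauchy–Schwarz inequality. As $u-f$ is orthogonal to $A^2(\omega)$,
$$P_m(B_ku)(z)=\int u\bar h\,\omega=\int f\bar h\,\omega=P_m(\eta\delta^{-k}f)(z).$$
We have proved the identity
$$B_ku=P_m(\eta\delta^{-k}f)+\sum_{|\gamma|\le k}[a_\gamma,P_m]\,\partial^\gamma u .$$

Lemmas 4 and 5 now give (7). If $x\le x_r+k$, one $\varepsilon$ works on the whole interval $[x,x_r+k]$. Finitely many applications of (7) then give
$$N_x(u)\lesssim\|f\|_{p,x-k}+N_{x_r+k}(u),$$
and (8) follows from (5). No term has been absorbed, so no norm was assumed finite. ∎

**Corollary 7.** *If $m\ge m_0$, then $(0,m+1)\subset I_m$.*

*Proof.* We apply Proposition 6 with $\omega=\delta^m$ and $k=1$. This is allowed because $x_m+1=x_{m+1}+\frac12\in I_{m+1}^\circ$ by Lemma 4.

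Suppose that $0<x\le x_m$ and $x+1\in I_{m+1}^\circ$. For $f\in L_c^\infty$ and $u=P_mf$, inequalities (6) and (8) give
$$\|u\|_{p,x}\lesssim N_{x+1}(u)\lesssim\|f\|_{p,x}+\|u\|_{p,x_m}\lesssim\|f\|_{p,x}.$$
The last step uses $x_m\in I_m$ and $x\le x_m$. Taking $p=1,\infty$, we conclude that
$$0<x\le x_m\ \text{ and }\ x+1\in I_{m+1}^\circ\quad\Longrightarrow\quad x\in I_m .$$

It follows by induction on $j$, for all $m\ge m_0$ at once, that
$$I_m\supset\{x>0:\ x_m-1-j/2<x\le x_m+1\}.$$
The case $j=0$ is Lemma 4. The inductive step is the implication above, because
$$\big(x_m-1-(j+1)/2\big)+1=x_{m+1}-1-j/2 .$$
For large $j$ we get $(0,x_m]\subset I_m$, and symmetry finishes the proof. ∎

## 6. Proof of the theorem

Let $\omega=\eta\delta^r$ with $r>-1$, and let $K_\omega$ be its Bergman kernel. Both parts of the theorem follow from one estimate.

**Proposition 8.** *The function $K_\omega(\cdot,z)$ is bounded on $\Omega$, locally uniformly in $z$. Thus $P_\omega f(z)=\int f\,\overline{K_\omega(\cdot,z)}\,\omega$ is defined for $f\in L^1(\omega)$. If $1\le p\le\infty$, $s\ge0$ is an integer and $-s<y<r+1$, then*
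$$\sum_{|\gamma|\le s}\|\partial^\gamma P_\omega f\|_{p,y+s}\lesssim\|f\|_{p,y}.\tag{9}$$

*Proof.* By Corollary 7, Proposition 6 applies to every integer $k>s$ with $r+k\ge m_0$, and to every $x\in(0,r+k+1)$.

First let $f\in L_c^\infty$ and $u=P_\omega f$. Take $p=2$ and $x=\frac12$ in (8). The left side is then the ordinary Sobolev norm, so
$$\|u\|_{W^{k,2}(\Omega)}\lesssim\|f\|_{2,\frac12-k}+\|f\|_{L^2(\omega)} .$$
As $k$ is arbitrarily large, $u\in C^\infty(\overline\Omega)$ by Sobolev embedding. The choice $f=\omega^{-1}\mathbf 1_{Q_z}/|Q_z|$ gives $u=K_\omega(\cdot,z)$ and proves the first assertion. For every compact $E\subset\Omega$ and every $f$, it follows that
$$\sup_E|P_\omega f|\lesssim\|f\|_{L^1(\omega)}\lesssim\|f\|_{p,y}.\tag{10}$$
The second step is Hölder's inequality and uses $y<r+1$.

Now take any $p$ and put $x=y+k$, still with $f\in L_c^\infty$. Since $u\in C^\infty(\overline\Omega)$ and $x>0$, the quantity $N_x(u)$ is finite. Split $\Omega$ into $\{\delta<\tau\}$ and $\{\delta\ge\tau\}$. Using (10) and Cauchy's estimates on the second set, we get
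$$N_{x+\varepsilon}(u)\le\tau^\varepsilon N_x(u)+C_\tau\|f\|_{p,y}.$$
For small $\tau$, inequality (7) therefore gives $N_{y+k}(u)\lesssim\|f\|_{p,y}$. Since $y+s>0$, applying (6) $k-s$ times gives (9).

For general $f$, apply (9) to the truncations $f\,\mathbf 1_{\{|f|\le j,\ \delta\ge1/j\}}$. They converge to $f$ in $L^1(\omega)$, so by (10) their projections converge locally uniformly, with all derivatives. The estimate passes to the limit. ∎

**Sobolev estimates.** Let $f\in L^p_s(\delta^\beta)$ and put $x=(\beta+1)/p$. The hypothesis on $\beta$ says exactly that $0<x<r+1$. In particular, the derivatives of $f$ of order at most $s$ lie in $L^1(\omega)$. By (4) with $h=K_\omega(\cdot,z)$,
$$P_\omega f=P_\omega(\eta^{-1}\delta^sB_sf).$$
Apply (9) with $y=x-s$:
$$\|P_\omega f\|_{L^p_s(\delta^\beta)}\lesssim\|\delta^sB_sf\|_{p,x-s}=\|B_sf\|_{p,x}\lesssim\|f\|_{L^p_s(\delta^\beta)}.$$

**Lipschitz estimates.** Write $\alpha=s+\theta$ with $s\ge0$ an integer and $0<\theta<1$. Let $\|f\|_{\Lambda_\alpha}\le1$. Then $F=B_sf$ satisfies $\|F\|_{\Lambda_\theta}\lesssim1$. Mollify $F$ at scale $\delta$:
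$$G(z)=\int F(z+c\delta(z)\zeta)\,\chi(\zeta)\,dV(\zeta),$$
where $c$ is small and $\chi$ is a smooth bump of integral $1$ in the unit ball. Then
$$|G|\lesssim1,\qquad|F-G|\lesssim\delta^\theta,\qquad|\nabla G|\lesssim\delta^{\theta-1}.$$
By (4) for $f$ and (3) for $G$, we have $P_\omega f=P_\omega\tilde f$, where
$$\tilde f=\eta^{-1}\delta^s\,(F-G+\delta\,T_{r+s}G),\qquad|\tilde f|\lesssim\delta^\alpha .$$
Apply (9) to $\tilde f$ with $p=\infty$, $y=-\alpha$ and $s+1$ derivatives. This gives
$$|\partial^\gamma P_\omega f|\lesssim\delta^{\theta-1}\qquad(|\gamma|\le s+1).$$
By the Hardy–Littlewood lemma, $\|P_\omega f\|_{\Lambda_\alpha}\lesssim1$. The theorem is proved. ∎

**Remark.** Convexity, the dimension and finite type enter only through (F3) and (F4). The theorem therefore holds on every smoothly bounded pseudoconvex domain with these two properties.
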